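# Dominated sets of positive volume for incompressible 3-flows: a proof by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo and Bessa proved that, for an open and dense set of C² divergence-free vector fields on a closed 3-manifold, a dominated invariant set of positive volume forces the flow to be Anosov. We give a short, self-contained proof. It uses Poincaré recurrence, the divergence theorem and dominated convergence, and it applies to every C² divergence-free field.

## 1. Introduction

Let $M$ be a closed connected Riemannian 3-manifold with a smooth volume form $\mu$. Let $X$ be a divergence-free vector field with flow $\varphi^t$, and put $\Omega=\{X\neq0\}$. For $x\in\Omega$ let $N_x=X(x)^\perp$. The *linear Poincaré flow* $P^t:N_x\to N_{\varphi^tx}$ is $D\varphi^t$ followed by orthogonal projection.

An invariant set $\Lambda\subset\Omega$, not necessarily closed, is *$m$-dominated* if it carries a $P^t$-invariant splitting into lines $N=N^s\oplus N^u$ such that
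$$\|P^m|N^s_x\|\le\tfrac12\|P^m|N^u_x\|\qquad\text{for all }x\in\Lambda. \tag{1}$$
It is *dominated* if this holds for some integer $m\ge 1$. The closure $\overline\Lambda$ may contain singularities, and this is the main difficulty.

> **Theorem.** Let $X$ be any $C^2$ divergence-free vector field on $M$. Let $\Lambda\subset\Omega$ be a dominated invariant set with $\mu(\overline\Lambda)>0$. Then $\overline\Lambda=M$, and $X$ has no singularities and is Anosov.

### Previous results

For compact hyperbolic sets, results of this kind go back to Bowen and Ruelle [BoR]; see also [BV], [B] and [AAPP]. The case with singularities is the main theorem of Araújo and Bessa [AB, Theorem C]. They prove it for $\mu(\Lambda)>0$ and for the open and dense set of fields whose singularities are hyperbolic with distinct eigenvalues. (Their Proposition 3.1 is stated without this hypothesis, but its proof uses it through their Lemma 3.4.)

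Theirs is the only proof I know. It uses:

- the connecting lemma and Franks' lemma;
- saddle-focus, orbit-flip and inclination-flip bifurcations;
- Pesin's stable manifolds, absolute continuity and ergodic decomposition;
- Katok's closing lemma;
- a theorem of [AAPP] on partially hyperbolic sets of positive volume.

### What is new

The proof below uses none of these tools. It never perturbs $X$, and it constructs no invariant manifolds or periodic orbits. It also removes the genericity assumption, so the singularities may be degenerate or non-isolated.

The idea is to show that the indicator function of $\overline\Lambda$ has zero distributional gradient. We approximate it in two ways, using forward orbits and using backward orbits. The first approximation has controlled derivative in a stable direction, and the second in an unstable direction. The singularities cost only a factor $|X|^{-3/2}$ in the estimates, and this factor is integrable.

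Several ingredients are classical. Comparing the future with the past is Hopf's idea [H]. The lift to the unit tangent bundle is due to Liao and to Li, Gan and Wen [LGW]. The slope estimate in Lemma 3 is a weighted form of the $C^1$ section argument of [HPS]. Lemma 2(b) is a version of the obstruction of Doering [D] and Vivier [V]. Everything needed for the Theorem is proved here.

Throughout, $C$ denotes a positive constant that may change from line to line. It never depends on the base point, the time $t$ or the index $n$. We write $Xg=dg(X)$.

## 2. An area-preserving cocycle

The maps $P^t$ are uniformly bounded for $|t|\le m$. Hence (1) gives $\lambda>0$ such that, on $\Lambda$,
$$\|P^t|N^s\|\le Ce^{-2\lambda t}\|P^t|N^u\|\qquad(t\ge0). \tag{2}$$
Identifying $N$ with $TM/\mathbb RX$ shows that (2) is independent of the metric, up to the value of $C$. So we may assume that $\mu$ is the Riemannian volume.

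Let $\Sigma$ be the unit tangent bundle of $M$. For $p=(x,w)\in\Sigma$ put $N_p=w^\perp$, and define
$$\Phi^tp=\Big(\varphi^tx,\frac{D\varphi^tw}{|D\varphi^tw|}\Big),\qquad A^t_pv=|D\varphi^tw|^{1/2}\,\pi(D\varphi^tv)\quad(v\in N_p),$$
where $\pi$ is the orthogonal projection onto $N_{\Phi^tp}$. Then $A^t$ is a $C^1$ linear cocycle over the $C^1$ flow $\Phi^t$ on the compact manifold $\Sigma$. Since $D\varphi^t$ preserves volume, $A^t$ *preserves area*.

The map $\iota:\Omega\to\Sigma$ given by $\iota x=(x,X(x)/|X(x)|)$ satisfies
$$\iota\varphi^t=\Phi^t\iota,\qquad \|D\iota\|\le \frac C{|X|},\qquad A^t_{\iota x}=\Big(\frac{|X(\varphi^tx)|}{|X(x)|}\Big)^{1/2}P^t_x. \tag{3}$$
Let $K$ be the closure of $\iota(\Lambda)$. It is compact and invariant, it projects onto $\overline\Lambda$, and $\iota^{-1}(K)=\overline\Lambda\cap\Omega$.

**Lemma 1.** *The splitting extends to a continuous invariant splitting $N^s\oplus N^u$ over $K$, and for $t\ge0$*
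$$\|A^t|N^s\|\le Ce^{-\lambda t},\qquad\|A^{-t}|N^u\|\le Ce^{-\lambda t}.$$
*In particular, every nonzero vector over $K$ grows exponentially in the future or in the past.*

*Proof.* The closure of the set of triples $(\iota x,N^s_x,N^u_x)$, $x\in\Lambda$, is compact and invariant, and it projects onto $K$. By (2), (3) and invariance, each triple $(p,E,F)$ in it satisfies, for $t\ge0$,
$$\|A^t|E\|\le Ce^{-2\lambda t}\|A^t|F\|,\qquad \|A^{-t}|F\|\le Ce^{-2\lambda t}\|A^{-t}|E\|.$$
Thus $E\ne F$. There is at most one line on which $A^t_p$ is $o(\|A^t_p\|)$ as $t\to+\infty$, so $p$ determines $E$. Likewise $p$ determines $F$. The map $p\mapsto(E,F)$ has compact graph, so it is continuous, and the angle between $E$ and $F$ is bounded below.

Area preservation now gives $\|A^t|E\|\,\|A^t|F\|\le C$ for all $t\in\mathbb R$. Together with the displayed inequalities, this proves the lemma. ∎

The only information we need about singularities comes from linear algebra.

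**Lemma 2.** *Let $\sigma\in\overline\Lambda$ be a singularity and let $B=DX(\sigma)$. Then:*

*(a) $B$ has rank at least $2$;*

*(b) $\sigma$ is not an interior point of $\overline\Lambda$.*

*Proof.* We have $D\varphi^t(\sigma)=e^{tB}$. Let $a\ge b\ge c$ be the real parts of the eigenvalues of $B$, so that $a+b+c=0$. If all three vanished, $A^t$ would grow at most polynomially over $\sigma$. This contradicts Lemma 1, because $K$ has a point over $\sigma$. Hence $a>0>c$, which proves (a).

Suppose that $\sigma$ is interior to $\overline\Lambda$. Then $\iota x\in K$ for all regular $x$ near $\sigma$. Let $x$ tend to $\sigma$ along a ray of direction $y$ in a chart, where $By\neq0$. This shows that $(\sigma,By/|By|)\in K$. So $(\sigma,w)\in K$ for every unit vector $w$ in the image of $B$. There are two cases.

*Two of $a,b,c$ coincide.* The third is then a nonzero real eigenvalue. Take $w$ to be a unit eigenvector for it. The point $(\sigma,w)$ is fixed by $\Phi^t$, and the two eigenvalues of $A^1$ there have equal modulus. That modulus is $1$ by area preservation, contradicting Lemma 1.

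*$a>b>c$.* Take $w$ to be a normalized sum of eigenvectors for $a$ and $c$. Let $v\perp w$ be a unit vector in the plane that they span. On that plane $e^{tB}$ multiplies area by $e^{(a+c)t}=e^{-bt}$. Therefore
$$|A^tv|^2=\frac{e^{-2bt}}{|e^{tB}w|}\le\frac{Ce^{-2bt}}{e^{at}+e^{ct}}=\frac{C}{e^{(b-c)t}+e^{(b-a)t}}\le C\qquad(t\in\mathbb R).$$
This again contradicts Lemma 1. ∎

Let $S=\overline\Lambda\setminus\Omega$. By (a), near each point of $S$ two components of $X$ can be used as the first two coordinates of a chart $(y_1,y_2,y_3)$. In that chart $|X|\ge C^{-1}(y_1^2+y_2^2)^{1/2}$. This has two consequences.

- **(S1)** The function $|X|^{-3/2}$ is integrable on an open neighbourhood $W$ of $\overline\Lambda$, because $\int_0^1r^{-3/2}\,r\,dr<\infty$.
- **(S2)** The compact set $S$ is locally contained in a coordinate axis. Hence $M\setminus S$ is connected and has full measure.

## 3. Approximating the indicator function

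We describe the construction in forward time. The backward construction is the same, with $t$ replaced by $-t$ and the stable and unstable directions exchanged. We make the choices below so that they work in both directions.

### Slopes

By Lemma 1 and the lower bound on angles, we can fix $\tau>0$ so large that $A=A^\tau$ satisfies
$$\|A\|\,\frac{\|A|N^s\|}{\|A|N^u\|}<\frac1{10}\qquad\text{on }K. \tag{4}$$
Put $f=\varphi^\tau$. From now on, constants may depend on $\tau$. Note that $\|A\|\ge1$ everywhere, and that (4) implies $\|A|N^s\|<1/10$.

On a neighbourhood of $K$, choose smooth transverse line fields $\mathbb Re^+,\mathbb Re^-\subset N$ that are uniformly close on $K$ to $N^s,N^u$ respectively. Here $e^\pm$ are local unit generators. The *line of slope $z$* at $p$ is $\ell(p,z)=\mathbb R(e^++ze^-)$. Changing the generators changes slopes only by a locally constant sign. This affects none of the lines or estimates below, so no orientability is needed.

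Define $\Gamma(p,z)$ by
$$A\,\ell(p,\Gamma(p,z))=\ell(\Phi^\tau p,z).$$
It is a Möbius function of $z$ with coefficients that are $C^1$ in $p$. For the exact splitting over $K$ it would equal $\pm z\,\|A|N^s\|/\|A|N^u\|$. So if the approximation is close enough, (4) and compactness give an open neighbourhood $U$ of $K$, lying over $W$, such that for $p\in U$ and $|z|\le1$,
$$|\Gamma(p,z)|\le\tfrac12,\qquad \|A_p\|\,|\partial_z\Gamma(p,z)|\le\tfrac12,\qquad \|A|\ell(p,\Gamma(p,z))\|\le\tfrac12. \tag{5}$$

### Two recursions

Choose a smooth function $\rho\ge0$ on $\Sigma$ whose zero set is $K$, and put
$$h=\int_0^\tau\rho\circ\Phi^t\,dt.$$
This $C^1$ function also has zero set $K$. After multiplying $\rho$ by a large constant, we may assume that $\{h\le2\}\subset U$.

Fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put
$$H(p,z)=\theta(h(p)-1)\,\Gamma(p,z)\qquad(|z|\le1),$$
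extended by zero for $p\notin U$. Then $H$ is $C^1$ with bounded derivatives, and $H=\Gamma$ wherever $h\le1$.

On $\Omega$, define $z_0=h_0=0$ and
$$z_{n+1}(x)=H(\iota x,z_n(fx)),\qquad h_{n+1}(x)=h(\iota x)+h_n(fx). \tag{6}$$
These are $C^1$, and $|z_n|\le\frac12$. Finally, put
$$u_n=\theta(h_n),\qquad L_n(x)=\ell(\iota x,z_n(x)).$$
The line $L_n(x)$ is defined whenever $e^\pm$ are defined at $\iota x$.

### Derivative bounds

For a $C^1$ function $g$ on an open subset of $\Omega$, define its rescaled normal derivative by
$$\delta g(x)=|X(x)|^{-1/2}\,dg_x|_{N_x}.$$
Put
$$\omega=1_W\,|X|^{-3/2},\qquad G=\sum_{j\ge0}2^{-j}\,\omega\circ f^j.$$
Since $f$ preserves $\mu$, (S1) shows that $G\in L^1(\Omega)$. Also $G=\omega+\frac12G\circ f$.

**Lemma 3.** *For all $n$:*

*(a) $|Xz_n|\le C$ and $|Xh_n|\le C$;*

*(b) $\|\delta z_n\|\le CG$;*

*(c) $\|\delta u_n|L_n\|\le CG$ on $\iota^{-1}(U)$.*

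*Proof.* (a) Differentiation along $X$ commutes with composition with $f$, and $|D\iota(X)|\le C$. So (5) and (6) give
$$|Xz_{n+1}|\le C+\tfrac12|Xz_n|\circ f,$$
which bounds $Xz_n$ uniformly. Next, $h_n=\int_0^{n\tau}\rho\circ\iota\circ\varphi^t\,dt$. Hence $Xh_n=\rho\circ\iota\circ f^n-\rho\circ\iota$, which is also bounded.

(b) For $v\in N_x$ write $Df\,v=P^\tau v+c\,X(fx)$. Since $X(fx)=Df\,X(x)$, we have $|c|\le C|v|/|X(x)|$. By the last identity in (3), the chain rule takes the form
$$\big\|\delta(g\circ f)(x)-\delta g(fx)\circ A_{\iota x}\big\|\le C\,|X(x)|^{-3/2}\,|Xg(fx)|. \tag{7}$$

If $h(\iota x)>2$, then $z_{n+1}$ vanishes near $x$. Otherwise $x\in W$, and we differentiate (6). By (3), the first argument of $H$ contributes at most $C\omega(x)$ to $\delta z_{n+1}(x)$. For the second argument we use (7), part (a) and the middle inequality in (5). In both cases,
$$\|\delta z_{n+1}(x)\|\le C_1\omega(x)+\tfrac12\|\delta z_n(fx)\|,$$
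with $C_1$ independent of $n$ and $x$. Induction gives $\|\delta z_n\|\le C_1G$.

(c) We have $\delta u_n=\theta'(h_n)\,\delta h_n$, and this vanishes where $h_n\ge1$. So it suffices to bound $\delta h_n|L_n$ where $h_n\le1$. For $n=0$ there is nothing to prove.

Suppose that $h_{n+1}(x)\le1$. Then $h(\iota x)\le1$ and $h_n(fx)\le1$. In particular $x\in W$ and $z_{n+1}(x)=\Gamma(\iota x,z_n(fx))$. So $A$ maps $L_{n+1}(x)$ onto $L_n(fx)$, with norm at most $\frac12$ by (5). Differentiating (6) and using (3), (7) and (a), we get
$$\|\delta h_{n+1}(x)|L_{n+1}(x)\|\le C_2\omega(x)+\tfrac12\|\delta h_n(fx)|L_n(fx)\|.$$
Induction gives $\|\delta h_n|L_n\|\le C_2G$ where $h_n\le1$. ∎

**Lemma 4.** *For almost every $x\in\Omega$, we have $u_n(x)=1_{\overline\Lambda}(x)$ and $du_n(x)=0$ for all sufficiently large $n$.*

*Proof.* If $x\in\overline\Lambda$, then $h_n(x)=0$ for every $n$, and we use $\theta(0)=1$ and $\theta'(0)=0$.

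The set $\Omega\setminus\overline\Lambda$ is the union of the sets $\{h\circ\iota>1/k\}$, $k\ge1$. By Poincaré recurrence, almost every point of such a set returns to it infinitely often under $f$. At these points $h_n\to\infty$, so $\theta(h_n)=\theta'(h_n)=0$ for large $n$. ∎

## 4. Proof of the Theorem

Write $z_n^+,u_n^+,G^+$ for the objects of Section 3, and $z_n^-,u_n^-,G^-$ for their backward counterparts. Lemma 4 applies to both sequences $u_n^\pm$, with the same limit $1_{\overline\Lambda}$.

**Step 1: splitting a test field.** Fix $x_0\in\overline\Lambda\cap\Omega$. Let $O$ be a small ball about $x_0$ whose closure lies in $\iota^{-1}(U)$. Regard $e^\pm$ as vector fields on $O$ by composing with $\iota$, and put
$$Y_n^+=e^++z_n^+e^-,\qquad Y_n^-=e^-+z_n^-e^+,\qquad Q=1+G^++G^-\in L^1(O).$$
On $O$ the speed $|X|$ is bounded above and below. So Lemma 3 gives
$$\|dz_n^\pm\|\le CQ,\qquad |du_n^\pm(Y_n^\pm)|\le CQ. \tag{8}$$

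Let $V$ be a smooth vector field with compact support in $O$. Constants may now depend on $O$ and $V$. Write $V=gX+b^+e^++b^-e^-$. Then for every $n$,
$$V=gX+V_n^++V_n^-,\qquad\text{where}\quad V_n^\pm=\frac{b^\pm-z_n^\mp b^\mp}{1-z_n^+z_n^-}\;Y_n^\pm .$$
The denominator is at least $\frac34$. The fields $V_n^\pm$ are $C^1$ with compact support in $O$, and (8) gives
$$|\operatorname{div}V_n^\pm|+|du_n^\pm(V_n^\pm)|\le CQ. \tag{9}$$

**Step 2: integration by parts.** The divergence theorem gives $\int_O\operatorname{div}(u_n^\pm V_n^\pm)\,d\mu=0$. Subtracting this identity, we obtain
$$\int_{\overline\Lambda}\operatorname{div}V_n^\pm\,d\mu=\int_O\Big[(1_{\overline\Lambda}-u_n^\pm)\operatorname{div}V_n^\pm-du_n^\pm(V_n^\pm)\Big]d\mu .$$
By Lemma 4, the integrand on the right is eventually zero at almost every point. By (9), it is dominated by $CQ$. So these integrals tend to $0$ as $n\to\infty$.

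For the remaining term, the invariance of $\mu$ and of $\overline\Lambda$ gives
$$\int_{\overline\Lambda}\operatorname{div}(gX)\,d\mu=\int_{\overline\Lambda}Xg\,d\mu=\frac d{dt}\Big|_{t=0}\int_{\overline\Lambda}g\circ\varphi^t\,d\mu=0.$$
Adding the three terms and letting $n\to\infty$, we conclude that
$$\int_{\overline\Lambda}\operatorname{div}V\,d\mu=0 .$$
Since $V$ was arbitrary, $1_{\overline\Lambda}$ has zero distributional gradient on $O$. It is therefore almost everywhere constant on $O$.

**Step 3: $\overline\Lambda=M$ and there are no singularities.** The function $1_{\overline\Lambda}$ is also constant near every point outside $\overline\Lambda$. So it is almost everywhere constant near every point of $M\setminus S$. By (S2), it is almost everywhere constant on $M$.

Since $\mu(\overline\Lambda)>0$, the closed set $\overline\Lambda$ has full measure. Hence $\overline\Lambda=M$. By Lemma 2(b), $X$ has no singularities.

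**Step 4: $X$ is Anosov.** This step is standard (cf. [D, Proposition 1.1]). The speed $|X|$ is now bounded below on $M$. By (3) and Lemma 1, $P^t$ contracts $N^s$ and $P^{-t}$ contracts $N^u$, exponentially and uniformly on $M$.

For $v\in N^s_x$ write $Df^nv=P^{n\tau}v+c_n(v)X(f^nx)$. Then $|c_{n+1}(v)-c_n(v)|\le C|P^{n\tau}v|$. So $c_n$ converges exponentially fast to a continuous linear form $c$ on $N^s$. The vectors $v-c(v)X(x)$ form a continuous line bundle $E^s$, which $D\varphi^t$ contracts exponentially and uniformly. This bundle is invariant, because it consists exactly of the vectors in $N^s\oplus\mathbb RX$ that tend to zero under the forward flow.

Reversing time gives $E^u$. Then $TM=E^s\oplus\mathbb RX\oplus E^u$ is an Anosov splitting. ∎

## 5. The generic dichotomy

Araújo and Bessa use their theorem to obtain a Bochi–Mañé dichotomy [AB, Theorem A]. From that, they deduce a result on elliptic orbits [AB, Theorem B] by perturbation arguments that I do not revisit. Here is a short derivation of the dichotomy from our Theorem.

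Let $\mathfrak X^1_\mu$ be the space of $C^1$ divergence-free fields on $M$. This section, unlike the previous ones, relies on three known facts:

1. The Anosov fields form an open subset of $\mathfrak X^1_\mu$.
2. Smooth fields are dense in $\mathfrak X^1_\mu$ (Zuppa [Z]).
3. For $X$ in a residual subset of $\mathfrak X^1_\mu$, almost every point either has all Lyapunov exponents zero or has a dominated orbit (Bessa–Rocha [BeR, Theorem 1]).

**Corollary** ([AB, Theorem A]). *For $X$ in a residual subset of $\mathfrak X^1_\mu$, either $X$ is Anosov or all its Lyapunov exponents vanish almost everywhere.*

*Proof.* Let $D_m(X)$ be the union of the $m$-dominated regular orbits of $X$. Taking limits of lines as in Lemma 1 shows that $D_m(X)$ is closed in $\Omega$, and hence measurable.

Suppose that $X_k\to X$ in $C^1$ and that $x\in D_m(X_k)$ for infinitely many $k$. If $X(x)\ne0$, the same limiting argument gives $x\in D_m(X)$. If $X(x)=0$, then $DX(x)\ne0$. Otherwise the derivatives at $x$ of the time-$m$ maps of $X_k$ would tend to the identity, contradicting (1).

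The set $\{X=0,\ DX\ne0\}$ is locally contained in a $C^1$ surface, so it has measure zero. By Fatou's lemma, $X\mapsto\mu(D_m(X))$ is upper semicontinuous. Therefore each set
$$\{X\text{ Anosov}\}\cup\{X:\mu(D_m(X))<1/j\}\qquad(m,j\ge1)$$
is open. By the Theorem it contains every $C^2$ field, so it is dense. Intersecting all these sets with the residual set of fact 3 proves the corollary. ∎
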